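\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{tha}{Theorem A}
\newtheorem*{conjb}{Conjecture B}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sd}{\mathbb{S}^{d-1}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\wt}{\widetilde}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[The optimal condition for non-standard singular integrals]{The optimal kernel condition for non-standard rough singular integral operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega$ be homogeneous of degree zero on $\R^d$, $d\ge2$, with vanishing first moments on $\Sd$, and let $\nabla A\in\BMO(\R^d)$. We study the operator
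$$T_{\Omega,A}f(x)={\rm p.v.}\int_{\R^d}\frac{\Omega(x-y)}{|x-y|^{d+1}}\big(A(x)-A(y)-\nabla A(y)\cdot(x-y)\big)f(y)\,dy.$$
We prove that if $\Omega\in L(\log L)^{3/2}(\Sd)$, then $T_{\Omega,A}$ is bounded on $L^p(\R^d)$ for $1<p<\infty$ and satisfies the weak $L\log L$ estimate, and its dual is of weak type $(1,1)$. Hu, Tao, Wang and Xue obtained these estimates for $\Omega\in L(\log L)^2(\Sd)$ and conjectured that the power $2$ cannot be lowered in the two endpoint estimates. That conjecture is therefore false. We also show that $3/2$ is the correct power: each of the three conclusions fails in every Orlicz class that is not contained in $L(\log L)^{3/2}(\Sd)$.
\end{abstract}
\maketitle

\section{Introduction}

This paper determines how much integrability of the kernel is needed for the basic estimates of a class of non-standard singular integrals. Let $d\ge2$, let $\Omega$ be homogeneous of degree zero and integrable on $\Sd$, and assume that
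\begin{equation}\label{mom}
\int_{\Sd}\Omega(\theta)\theta_m\,d\theta=0,\qquad m=1,\dots,d.
\end{equation}
Given a real-valued function $A$ with $\nabla A\in\BMO(\R^d)$, we consider the operator
\begin{equation}\label{defT}
T_{\Omega,A}f(x)={\rm p.v.}\int_{\R^d}\frac{\Omega(x-y)}{|x-y|^{d+1}}\big(A(x)-A(y)-\nabla A(y)\cdot(x-y)\big)f(y)\,dy
\end{equation}
and its dual operator
\begin{equation}\label{defTt}
\wt T_{\Omega,A}f(x)={\rm p.v.}\int_{\R^d}\frac{\Omega(x-y)}{|x-y|^{d+1}}\big(A(x)-A(y)-\nabla A(x)\cdot(x-y)\big)f(y)\,dy.
\end{equation}
More exactly, the transpose of $T_{\Omega,A}$ is $-\wt T_{\check\Omega,A}$, where $\check\Omega(z)=\Omega(-z)$.

For Lipschitz $A$ these operators belong to the theory of Calder\'on's commutator \cite{cal}. For $\nabla A\in\BMO$, Cohen \cite{cohen} proved $L^p$ bounds when $\Omega$ is smooth, and Hofmann \cite{hof} proved them when $\Omega\in L^q(\Sd)$ for some $q>1$. At $p=1$, Hu and Yang \cite{hy} found a weak $L\log L$ estimate for H\"older continuous $\Omega$. The best size condition known so far is due to Hu, Tao, Wang and Xue. Here and below, $\Phi(t)=t\log(e+t)$.

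\begin{tha}[\cite{htwx}]
Suppose that $\Omega\in L(\log L)^2(\Sd)$ satisfies \eqref{mom} and that $\nabla A\in\BMO(\R^d)$. Then $T_{\Omega,A}$ is bounded on $L^p(\R^d)$ for $1<p<\infty$, and for all $\lambda>0$,
$$|\{|T_{\Omega,A}f|>\lambda\}|\le C\int_{\R^d}\Phi\Big(\frac{|f|}{\lambda}\Big),\qquad |\{|\wt T_{\Omega,A}f|>\lambda\}|\le \frac C\lambda\|f\|_1 .$$
\end{tha}

The same authors asked for the minimal condition under which these weak type estimates hold \cite[Question 1]{htwx}, and proposed the following answer.

\begin{conjb}[{\cite[Conjecture 1.5]{htwx}}]
In the two weak type estimates of Theorem A, the space $L(\log L)^2(\Sd)$ cannot be replaced by $L(\log L)^\beta(\Sd)$ for any $\beta<2$.
\end{conjb}

The power $2$ is a natural guess. The difference $T_{\Omega,A}-\wt T_{\Omega,A}$ is a sum of commutators of rough singular integrals with BMO functions, and $L(\log L)^2$ is the condition under which such commutators are known to satisfy $L^p$ bounds \cite{hu} and the weak $L\log L$ estimate \cite{hutao}. Other work on $T_{\Omega,A}$ has not lowered this power. Tao and Hu \cite{taohu} treated maximal truncations for $\Omega\in L(\log L)^2$. Chen, Hu and Tao \cite{cht} worked under a directional condition of Grafakos--Stefanov type. Liu, Tao and Zhang \cite{ltz} obtained weighted bounds and sharp estimates on single annuli for $L^q$ and weak $L^q$ kernels.

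We show that the minimal power is $3/2$. Write
$$C_{\Omega,A}=\|\Omega\|_{L(\log L)^{3/2}(\Sd)}\|\nabla A\|_{\BMO(\R^d)},$$
where the first factor is the Luxemburg norm. All estimates are stated for $f\in C_c^\infty(\R^d)$, for which the principal values exist almost everywhere. They extend to general $f$ by density.

\begin{theorem}\label{thmL2}
Let $\Omega\in L(\log L)^{3/2}(\Sd)$ satisfy \eqref{mom}, and let $\nabla A\in\BMO(\R^d)$. Then
$$\|T_{\Omega,A}f\|_2+\|\wt T_{\Omega,A}f\|_2\lesssim C_{\Omega,A}\|f\|_2 .$$
\end{theorem}

\begin{theorem}\label{thmweak}
Under the hypotheses of Theorem \ref{thmL2}, for every $\lambda>0$,
\begin{align}
|\{x\in\R^d:|T_{\Omega,A}f(x)|>\lambda\}|&\lesssim\int_{\R^d}\Phi\Big(\frac{C_{\Omega,A}|f(x)|}{\lambda}\Big)dx,\label{weakT}\\
|\{x\in\R^d:|\wt T_{\Omega,A}f(x)|>\lambda\}|&\lesssim \frac{C_{\Omega,A}}{\lambda}\|f\|_1.\label{weakTt}
\end{align}
\end{theorem}

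Thus Conjecture B fails for both operators. Interpolation gives the full range of exponents.

\begin{corollary}\label{corLp}
Under the hypotheses of Theorem \ref{thmL2},
$$\|T_{\Omega,A}f\|_p\lesssim C_{\Omega,A}\begin{cases}p'^2\|f\|_p,&1<p\le2,\\ p\|f\|_p,&2<p<\infty.\end{cases}$$
\end{corollary}

Our second purpose is to show that the hypothesis on $\Omega$ is best possible.

\begin{theorem}\label{thmsharp}
There are a function $A$ with $\nabla A\in\BMO(\R^d)$ and a constant $c>0$ with the following property. Let $\Psi:[0,\infty)\to[0,\infty)$ be nondecreasing, with
\begin{equation}\label{psi}
\liminf_{t\to\infty}\frac{\Psi(t)}{t(\log t)^{3/2}}=0 .
\end{equation}
Then there is an odd $\Omega\in L\log L(\Sd)$ satisfying \eqref{mom} and $\int_{\Sd}\Psi(|\Omega|)<\infty$ such that, for every $\lambda>0$, one can find a bounded open set $R\neq\emptyset$ and $f,g\in C_c^\infty(R)$ with $|f|,|g|\le1$ and
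$$|\{|\wt T_{\Omega,A}f|>\lambda\}|\ge c|R|,\qquad |\{|T_{\Omega,A}g|>\lambda\}|\ge c|R|.$$
In particular, neither operator satisfies a weak $L\log L$ estimate, and neither is of weak type $(p,p)$ for any $1\le p<\infty$.
\end{theorem}

\begin{remark}
These results answer Question 1 of \cite{htwx} for all Orlicz classes. Fix any one of the three conclusions: the $L^p$ bound for a given $p$, the weak $L\log L$ estimate for $T_{\Omega,A}$, or the weak $(1,1)$ estimate for $\wt T_{\Omega,A}$. It holds for all $A$ and all admissible $\Omega$ with $\int\Psi(|\Omega|)<\infty$ if and only if \eqref{psi} fails. For $L(\log L)^\beta(\Sd)$ this means exactly $\beta\ge3/2$.
\end{remark}

Theorem \ref{thmL2} is proved in Section \ref{sec2}, Theorem \ref{thmweak} and Corollary \ref{corLp} in Section \ref{sec3}, and Theorem \ref{thmsharp} in Section \ref{sec4}. Theorem A is not used.

We now explain where the power $3/2$ comes from. Suppose that $\|\Omega\|_1\le1$ and $\|\Omega\|_\infty\le2^N$. Decay estimates take effect only after about $N$ dyadic scales, and across $N$ scales a BMO function can vary by $N$. This accounts for the bound $N^2$ behind Theorem A. However, on a line with direction $\theta$ the operators see only the component $\theta\cdot\nabla A$, which is a derivative along that line. Its Littlewood--Paley pieces are almost orthogonal on every such line, so $N$ of them add up to $\sqrt N$. We arrange all the estimates so that the scalar product with $\theta$ is kept, and obtain $N\cdot\sqrt N$.

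This square root is a familiar feature of the Zygmund class. For $T_{\Omega,A}$ it appears in the work of Liu, Tao and Zhang \cite[Section 3]{ltz}, where it is proved by a martingale argument and applied on a single annulus. Their lower bounds use lacunary sums on thin slabs, and our example is of the same kind, placed on a tube. Here we must sum over all scales with no further loss, and reach the endpoint. For the $L^2$ bound we use Bony's paraproduct decomposition \cite{bony}. For the endpoint estimates we follow Seeger \cite{se}, Ding and Lai \cite{dl} and \cite{htwx} in separating the scales near a Calder\'on--Zygmund cube from the distant ones. The distant scales are reduced to Seeger's convolution estimates by Fourier expansions; a similar separation of variables is used in \cite{cj}. The power $3/2$ is decided by the near scales, which we treat in Lemmas \ref{lemL1} and \ref{lem1D} and in Subsection \ref{subT}.

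Throughout, $C$ and the implicit constants in $\lesssim$ depend only on $d$ and on fixed cutoff functions. We write $\la f,g\ra=\int fg$, $\check f(z)=f(-z)$ and $\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$. The mean of $f$ over $Q$ is $\la f\ra_Q$, and $\lambda Q$ is the concentric dilate of a cube or interval $Q$. The uncentered Hardy--Littlewood maximal operator is $M$. We shall use Young's inequality in the form
\begin{equation}\label{young}
uv\le\Phi(u)+e^v,\qquad u,v\ge0 .
\end{equation}

\section{$L^2$ boundedness with $L(\log L)^{3/2}(\Sd)$ kernels}\label{sec2}

In this section and the next we assume that $\|\nabla A\|_{\BMO}=1$ and write $a=\nabla A$. We take the continuous representative of $A$, which is locally H\"older continuous and has polynomial growth. We start with some reductions and lemmas. Put $K(z)=\Omega(z)z|z|^{-d-1}$ and
$$K^*h(x)=\sup_{0<r<R}\Big|\int_{r<|z|<R}K(z)h(x-z)dz\Big|,\quad M_\Omega h(x)=\sup_{r>0}\frac1{r^{d}}\int_{|z|<r}|\Omega(z)h(x-z)|dz.$$

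\begin{lemma}[\cite{cz}; see also {\cite[Section 5.2]{gra1}}]\label{lemCZ}
If $\Omega\in L\log L(\Sd)$ satisfies \eqref{mom}, then $\|K^*h\|_2\lesssim\|\Omega\|_{L\log L}\|h\|_2$, and for $h\in L^2$ the truncated integrals converge almost everywhere. Moreover, $\|M_\Omega h\|_2\lesssim\|\Omega\|_1\|h\|_2$.
\end{lemma}

This lemma shows that \eqref{defT} and \eqref{defTt} exist almost everywhere when $f\in C_c^\infty$. Indeed, it applies directly to the terms containing $\nabla A$. In the remaining term we may replace $f(y)$ by $f(x)$ for $|x-y|<1$, at the cost of an absolutely convergent integral. We are left with
$$\int_{r<|z|<1}\frac{\Omega(z)}{|z|^{d+1}}\big(A(x)-A(x-z)\big)dz=\int_0^1\int_{sr<|z|<s}K(z)\cdot a(x-z)\,dz\,ds,$$
which converges as $r\to0$ for almost every $x$, by the lemma and dominated convergence.

Let $\eta$ be smooth and nonincreasing, with $\eta=1$ on $[0,1]$ and $\eta=0$ on $[2,\infty)$. Fix a finite interval $J$ of integers. Put $\phi_j(r)=\eta(2^{-j}r)-\eta(2^{1-j}r)$ for $j\in J$, and $\phi_j=0$ for $j\notin J$. Define
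$$W_j(z)=\frac{\Omega(z)}{|z|^{d+1}}\phi_j(|z|),\qquad K_j(z)=zW_j(z).$$
These kernels are supported in $2^{j-1}\le|z|\le2^{j+1}$, and $\int K_j=0$ by \eqref{mom}. Let $T_j$ and $\wt T_j$ be the operators \eqref{defT} and \eqref{defTt} with the factor $\phi_j(|x-y|)$ inserted, and let $T^J=\sum_jT_j$ and $\wt T^J=\sum_j\wt T_j$.

Smooth truncations are averages of sharp ones. Hence $|\sum_{j>k}K_j*h|\le K^*h$, and for $f\in C_c^\infty$ we have $T^Jf\to T_{\Omega,A}f$ and $\wt T^Jf\to\wt T_{\Omega,A}f$ almost everywhere as $J\uparrow\Z$. By Fatou's lemma, it suffices to prove our estimates for $T^J$ and $\wt T^J$, uniformly in $J$.

For an integer $N\ge1$, we call $\Omega$ an \emph{$N$-atom} if it satisfies \eqref{mom}, $\|\Omega\|_1\le1$ and $\|\Omega\|_\infty\le2^N$. Such an atom has $\|\Omega\|_{L\log L}\lesssim N$. In polar coordinates, one integration by parts in the radial variable and the bound $\int_{\Sd}|\theta\cdot\xi|^{-1/2}d\theta\lesssim|\xi|^{-1/2}$ give, for every multi-index $\alpha$,
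\begin{equation}\label{fourier}
|\widehat{z^\alpha W_j}(\xi)|\lesssim C^{|\alpha|}2^{j(|\alpha|-1)}\min\big\{1,\,2^N(2^j|\xi|)^{-1/2}\big\}.
\end{equation}

\begin{lemma}\label{lematom}
If $\Omega$ satisfies \eqref{mom} and $\|\Omega\|_{L(\log L)^{3/2}}=1$, then $\Omega=\sum_{i\ge0}\lambda_i\Omega_i$ in $L^1(\Sd)$, where $\Omega_i$ is an $N_i$-atom, $\lambda_i>0$ and $\sum_i\lambda_iN_i^{3/2}\lesssim1$.
\end{lemma}

\begin{proof}
Let $E_0=\{|\Omega|\le1\}$ and $E_i=\{2^{i-1}<|\Omega|\le2^i\}$ for $i\geq1$. Let $\ell_i$ be the linear function on $\Sd$ with the same first moments as $\Omega\chi_{E_i}$. Then $\|\ell_i\|_\infty\lesssim\|\Omega\chi_{E_i}\|_1$ and $\sum_i\ell_i=0$. Take $\lambda_i=C(\|\Omega\chi_{E_i}\|_1+2^{-i})$, $\Omega_i=\lambda_i^{-1}(\Omega\chi_{E_i}-\ell_i)$ and $N_i=2i+1$.
\end{proof}

If $f$ and $g$ are bounded with compact support, then $\la T^Jf,g\ra$ and $\la\wt T^Jf,g\ra$ are continuous linear functionals of $\Omega\in L^1(\Sd)$. So these forms can be estimated one atom at a time.

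Next we decompose $A$. Let $P_k$ be the Fourier multiplier with symbol $\eta(2^k|\xi|)$, and put
$$D_k=P_k-P_{k+1},\qquad \wt D_k=P_{k-2}-P_{k+3},\qquad a_k=P_ka,\qquad u_k^\alpha=2^{k(|\alpha|-1)}\partial^\alpha D_kA .$$
The symbol of $D_k$ is supported in $2^{-k-1}\le|\xi|\le2^{1-k}$, and that of $\wt D_k$ equals $1$ on $2^{-k-2}\le|\xi|\le2^{2-k}$. Let $Q_k(x)$ be the dyadic cube of side $2^k$ containing $x$.

\begin{lemma}\label{lemmu}
There are functions $0\le\mu_k\lesssim1$ with $|u_k^\alpha|\lesssim C^{|\alpha|}\mu_k$ for all $\alpha$, and with the following properties.
\begin{itemize}
\item[\rm(i)] For $h\ge0$, $\ \sum_k\int\mu_k(x)^2\inf_{Q_k(x)}h\,dx\lesssim\int h$.
\item[\rm(ii)] For $p\ge2$ and every dyadic cube $Q$ of side $2^l$, $\ \|\sum_{k\le l}\mu_k^2\|_{L^p(Q)}\lesssim p|Q|^{1/p}$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $u_k^0=\sum_m2^{-kd}\psi^m(2^{-k}\cdot)*\partial_mA$, where the $\psi^m$ are fixed Schwartz functions of mean zero. Thus $\|u_k^0\|_\infty\lesssim1$, and the Carleson measure estimate for BMO \cite[Section 3.3]{gra2} gives $\sum_{k\le l}\int_Q|u_k^0|^2\lesssim|Q|$ for every cube $Q$ of side at least $2^l$. Set
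$$\mu_k(x)=\int_{\R^d}(1+|w|)^{-2d-1}|u_k^0(x-2^kw)|\,dw .$$
The kernel $\wt\psi$ of $\wt D_0$ satisfies $|\partial^\alpha\wt\psi(w)|\lesssim C^{|\alpha|}(1+|w|)^{-2d-1}$. Since $u_k^0=\wt D_ku_k^0$, this gives the bound for $u_k^\alpha$. If $Q$ has side $2^l$, the Cauchy--Schwarz inequality gives
$$\sum_{k\le l}\int_Q\mu_k^2\lesssim\int_{\R^d}(1+|w|)^{-2d-1}\sum_{k\le l}\int_{(1+2|w|)Q}|u_k^0|^2\,dx\,dw\lesssim|Q|.$$
To obtain (i), apply this to the maximal dyadic cubes contained in $\{h>\lambda\}$ and integrate in $\lambda$.

For (ii), let $h\ge0$ be supported in $Q$. The values of $\mu_k$ on a cube of side $2^k$ are comparable. So (i), applied to $\chi_QMh$, gives
$$\sum_{k\le l}\int\mu_k^2h\lesssim\sum_{k\le l}\int_Q\mu_k(x)^2\la h\ra_{Q_k(x)}dx\lesssim\int_QMh\lesssim p|Q|^{1/p}\|h\|_{p'} .$$
Now use duality.
\end{proof}

In particular, $\|A-P_jA\|_\infty\lesssim2^j$ and $\|a_k-a_j\|_\infty\lesssim|k-j|$. Since $a\in\BMO$, we also have $\|\nabla a_j\|_\infty\lesssim2^{-j}$ and $|a_j(x)-\la a\ra_{Q_j(x)}|\lesssim1$. Taylor's formula for $P_jA$ then gives
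\begin{equation}\label{taylor}
|A(x)-A(y)-a_j(w)\cdot(x-y)|\lesssim2^j\qquad\text{if }|x-y|\le2^{j+1},\ w\in\{x,y\}.
\end{equation}

The next lemma is the only place where we gain over a general BMO symbol.

\begin{lemma}\label{lemline}
Let $y\in\R^d$, $\theta\in\Sd$ and $k_1<k_2$, and put $v(t)=\theta\cdot(a_{k_1}-a_{k_2})(y+t\theta)$.
\begin{itemize}
\item[\rm(i)] For every interval $I$ with $|I|\ge2^{k_2}$,
$$\int_I|v|^2\lesssim\sum_{k_1\le k<k_2}\int_{\frac54I}\mu_k(y+t\theta)^2dt\lesssim(k_2-k_1)|I| .$$
\item[\rm(ii)] $\|v\|_{\BMO(\R)}\lesssim(k_2-k_1)^{1/2}$.
\item[\rm(iii)] If $k_1\le j\le k_2$, $t\in I$ and $|I|=2^{j+2}$, then
$$|\theta\cdot(a_{k_1}-a_j)(y+t\theta)|\le|v(t)-\la v\ra_I|+C .$$
\end{itemize}
\end{lemma}

\begin{proof}
Put $U_k(t)=D_kA(y+t\theta)$ and $m_k(t)=\mu_k(y+t\theta)$. Then $v=\sum_{k_1\le k<k_2}U_k'$, and $|U_k^{(r)}|\lesssim2^{k(1-r)}m_k$ for $r=0,1,2$. Choose a smooth $\zeta$ with $\chi_I\le\zeta\le\chi_{\frac54I}$ and $|\zeta'|\lesssim|I|^{-1}$. For $k\le l<k_2$, integration by parts gives
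$$\Big|\int U_k'U_l'\zeta\Big|=\Big|\int U_k\,(U_l''\zeta+U_l'\zeta')\Big|\lesssim2^{k-l}\int_{\frac54I}(m_k^2+m_l^2).$$
Summing over $k$ and $l$ proves (i).

For (ii), let $2^l\le|I|<2^{l+1}$. The terms of $v$ with $k<l$ are controlled by (i). The sum of the other terms has derivative $O(2^{-l})$, so its oscillation on $I$ is $O(1)$.

For (iii), write $v=v_1+v_2$, where $v_1$ is the sum of the terms with $k<j$. We must estimate $|v_1(t)|$. Since $v_1$ is the derivative of a function of size $O(2^j)$, we have $\la v_1\ra_I=O(1)$. Also $v_2(t)-\la v_2\ra_I=O(1)$, as before.
\end{proof}

\begin{lemma}\label{lemsingle}
If $\|\Omega\|_1\le1$ and $k<j$, then $\|(a_k-a_j)\cdot(K_j*h)\|_2\lesssim(j-k)^{1/2}\|h\|_2$.
\end{lemma}

\begin{proof}
The function to be estimated is
$$\int_{\Sd}\Omega(\theta)\ \theta\cdot(a_k-a_j)(x)\int_0^\infty\phi_j(t)h(x-t\theta)\frac{dt}t\,d\theta .$$
By Minkowski's inequality we may fix $\theta$. Cut each line parallel to $\theta$ into segments $I$ of length $2^j$. For $x\in I$, the square of the inner integral is $\lesssim2^{-j}\int_{5I}|h|^2$. By Lemma \ref{lemline}(i), $\int_I|\theta\cdot(a_k-a_j)|^2\lesssim(j-k)2^j$. Sum over $I$ and integrate over the lines.
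\end{proof}

\begin{proof}[Proof of Theorem \ref{thmL2}]
By duality and Lemma \ref{lematom}, it suffices to prove that
\begin{equation}\label{L2atom}
|\la\wt T^Jf,g\ra|\lesssim N^{3/2}
\end{equation}
when $\Omega$ is an $N$-atom and $f,g\in C_c^\infty$ have $\|f\|_2=\|g\|_2=1$. Replacing $A$ by $(P_{-\nu}-P_\nu)A$ keeps $\|\nabla A\|_{\BMO}$ bounded. The corresponding forms converge to $\la\wt T^Jf,g\ra$ as $\nu\to\infty$, because $\nabla^2P_\nu A\to0$ uniformly and $P_{-\nu}A\to A$ locally uniformly and in $W^{1,1}_{\rm loc}$. We may therefore assume that $A=\sum_kD_kA$ is a finite sum.

Consider the contribution of $D_kA$ to $\wt T_j$. If $j>k$, we separate the three terms of the Taylor remainder. If $j\le k$, we use the expansion
$$D_kA(x)-D_kA(x-z)-\nabla D_kA(x)\cdot z=-\sum_{|\alpha|\ge2}\frac{(-z)^\alpha}{\alpha!}\partial^\alpha D_kA(x),$$
which converges by Lemma \ref{lemmu}. Define
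$$V_k^\alpha=2^{k(1-|\alpha|)}\sum_jz^\alpha W_j,\qquad \Pi^\alpha f=\sum_ku_k^\alpha\,(V_k^\alpha*f),$$
where $j$ runs over $j>k$ if $|\alpha|\le1$, and over $j\le k$ if $|\alpha|\ge2$. Then
\begin{equation}\label{expand}
\wt T^Jf=\Pi^0f-\sum_kV_k^0*(u_k^0f)-\sum_{|\alpha|=1}\Pi^\alpha f-\sum_{|\alpha|\ge2}\frac{(-1)^{|\alpha|}}{\alpha!}\Pi^\alpha f .
\end{equation}
The second operator is the transpose of the operator $\Pi^0$ associated with $\check\Omega$, so it needs no separate treatment.

If $|\alpha|\ne1$, then $(j-k)(|\alpha|-1)\le-|j-k|$ for every $j$ occurring in $V^\alpha_k$. Hence, by \eqref{fourier},
\begin{equation}\label{Vk}
|V_k^\alpha*h|\lesssim C^{|\alpha|}M_\Omega h,\qquad|\widehat{V_k^\alpha}(\xi)|\lesssim C^{|\alpha|}\min\{1,2^N(2^k|\xi|)^{-1/2}\}\qquad(|\alpha|\neq1).
\end{equation}
If $|\alpha|=1$, then $|V_k^\alpha*h|\le K^*h$. So for every $\alpha$, Lemma \ref{lemCZ} gives
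\begin{equation}\label{Vmax}
\big\|\sup_k|V_k^\alpha*h|\big\|_2\lesssim C^{|\alpha|}N\|h\|_2 .
\end{equation}

In the $k$th term of $\Pi^\alpha f$ write $f=P_{k+3}f+\wt D_kf+\sum_{l\le k-3}D_lf$. Taking Fourier supports into account, we obtain
\begin{align*}
\la\Pi^\alpha f,g\ra&=\sum_k\int u_k^\alpha\,P_{k+3}(V_k^\alpha*f)\,\wt D_kg+\sum_k\int u_k^\alpha\,(V_k^\alpha*\wt D_kf)\,P_{k-4}g\\
&\quad+\sum_l\sum_{k\ge l+3}\int u_k^\alpha\,(V_k^\alpha*D_lf)\,\wt D_lg=:{\rm I}_\alpha+{\rm II}_\alpha+{\rm III}_\alpha .
\end{align*}

\smallskip\noindent\textbf{Contribution of ${\rm I}_\alpha$ and ${\rm II}_\alpha$.}
Let $f^*=\sup_k|V_k^\alpha*f|$. Then
$$|P_{k+3}(V_k^\alpha*f)(x)|\lesssim\inf_{Q_k(x)}Mf^*,\qquad|P_{k-4}g(x)|\lesssim\inf_{Q_k(x)}Mg .$$
The Cauchy--Schwarz inequality, Lemma \ref{lemmu}(i), \eqref{Vmax} and Plancherel's theorem yield
\begin{align*}
|{\rm I}_\alpha|+|{\rm II}_\alpha|&\lesssim C^{|\alpha|}\|Mf^*\|_2\Big(\sum_k\|\wt D_kg\|_2^2\Big)^{1/2}+C^{|\alpha|}\|Mg\|_2\Big(\sum_k\|V_k^\alpha*\wt D_kf\|_2^2\Big)^{1/2}\\
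&\lesssim C^{2|\alpha|}N .
\end{align*}

\smallskip\noindent\textbf{Contribution of ${\rm III}_\alpha$.}
Note that $\sum_l\|D_lf\|_2\|\wt D_lg\|_2\lesssim1$. For $|\alpha|\ne1$, \eqref{Vk} gives
$$|{\rm III}_\alpha|\lesssim C^{2|\alpha|}\sum_{n\ge3}\min\{1,2^{N-n/2}\}\lesssim C^{2|\alpha|}N .$$
The terms with $|\alpha|=1$ must be kept together. Summing first in $k$, we have
$$\sum_{|\alpha|=1}{\rm III}_\alpha=\sum_l\sum_{j>l+3}\int(a_{l+3}-a_j)\cdot(K_j*D_lf)\,\wt D_lg .$$
Put $n=j-l$. We use Lemma \ref{lemsingle} when $n\le4N$. When $n>4N$ we use \eqref{fourier} and $\|a_{l+3}-a_j\|_\infty\lesssim n$. This gives
$$\Big|\sum_{|\alpha|=1}{\rm III}_\alpha\Big|\lesssim\sum_{n\le4N}n^{1/2}+\sum_{n>4N}n2^{N-n/2}\lesssim N^{3/2}.$$
Since $\sum_\alpha C^{2|\alpha|}/\alpha!<\infty$, \eqref{L2atom} follows from \eqref{expand}.
\end{proof}

\section{Proof of Theorem \ref{thmweak}}\label{sec3}

Assume that $\|\Omega\|_{L(\log L)^{3/2}}=1$, and let $f\ne0$ be bounded with compact support. We begin with the steps common to both estimates. For \eqref{weakTt} put $U=\wt T^J$ and $F=|f|$; for \eqref{weakT} put $U=T^J$ and $F=\Phi(|f|)$. Let $\Lambda=\int F$. By homogeneity and the doubling property of $\Phi$, it suffices to show that $|\{|Uf|>C\}|\lesssim\Lambda$ for some constant $C$.

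Let $\{L\}$ be the maximal dyadic cubes with $\la F\ra_L>1$, and let $2^{s_L}$ be the side length of $L$. Put $b_L=(f-\la f\ra_L)\chi_L$ and $b=\sum_Lb_L$. Then
$$\sum_L|L|\le\Lambda,\qquad\int b_L=0,\qquad\|b_L\|_1\lesssim|L|,\qquad\|f-b\|_2^2\lesssim\Lambda .$$
In the case of \eqref{weakT} we also have $\int\Phi(|b_L|)\lesssim|L|$. The $L^2$ bound of Section \ref{sec2} takes care of $f-b$, and the set $E=\bigcup_L35L$ has measure $\lesssim\Lambda$.

Let $\mathcal G$ be the class of compactly supported $g$ with $|g|\le1$, $\|g\|_2^2\le\Lambda$ and $g=0$ on $E$. It is enough to show that $|\la Ub,g\ra|\le C_1\Lambda$ for all $g\in\mathcal G$. Indeed, the set $\{x\notin E:|Ub(x)|>2C_1\}$ then has measure at most $\Lambda$. Otherwise we could choose a bounded subset $G$ of measure $\Lambda$ and test with $g=\chi_G\overline{Ub}/|Ub|$.

For $j\le s_L+3$, the functions $T_jb_L$ and $\wt T_jb_L$ are supported in $E$. By Lemma \ref{lematom}, it therefore remains to prove that
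\begin{equation}\label{goal}
\Big|\sum_{n\ge4}\sum_L\la U_{s_L+n}b_L,g\ra\Big|\lesssim N^{3/2}\Lambda
\end{equation}
for every $N$-atom $\Omega$ and every $g\in\mathcal G$. Here $U_j$ stands for $\wt T_j$ or $T_j$. The double sum converges absolutely, since $J$ is finite and $f$ is bounded with compact support. From now on $\Omega$ is an $N$-atom, and in sums over $L$ we write
$$j=s_L+n .$$

We need the following form of Seeger's estimates, in which his auxiliary parameters have been fixed.

\begin{lemma}[{\cite[Lemmas 2.1 and 2.2]{se}}]\label{lemSeeger}
There are $\varepsilon\in(0,1)$ and $l_0\in\mathbb N$, depending only on $d$, with the following property. For $j\in\Z$, let $H_j$ be supported in $2^{j-2}\le|z|\le2^{j+2}$ and satisfy $|\partial_r^lH_j(r\theta)|\le Br^{-d-l}$ for $0\le l\le l_0$. Let $\{L\}$ be disjoint dyadic cubes, and let $h_L$ be supported in $L$, with $\int h_L=0$ and $\|h_L\|_1\le|L|$. Then for every $n\ge4$ one can write $\sum_LH_{s_L+n}*h_L=F_1+F_2$, where
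$$\|F_1\|_1\lesssim B2^{-\varepsilon n}\sum_L|L|,\qquad\|F_2\|_2\lesssim B2^{-\varepsilon n}\Big(\sum_L|L|\Big)^{1/2}.$$
\end{lemma}

For our cubes and $g\in\mathcal G$, this gives
\begin{equation}\label{seeger}
\Big|\sum_L\la H_j*h_L,g\ra\Big|\lesssim B2^{-\varepsilon n}\Lambda .
\end{equation}
Let $A_L(x)=A(x)-\la a\ra_L\cdot x$ and
$$S_{L,j}h(x)=\int W_j(x-y)\big(A_L(x)-A_L(y)\big)h(y)\,dy .$$
For a vector-valued function $h$, we write $K_j*h$ for the sum of the convolutions of corresponding components. Then
\begin{align}
\wt T_jb_L&=S_{L,j}b_L-(a-\la a\ra_L)\cdot(K_j*b_L),\label{splitTt}\\
T_jb_L&=S_{L,j}b_L-K_j*\big((a-\la a\ra_L)b_L\big).\label{splitT}
\end{align}

\begin{lemma}\label{lemfar}
There is $\delta\in(0,\varepsilon)$, depending only on $d$, such that for $n\ge4$ and $g\in\mathcal G$,
$$\Big|\sum_L\la S_{L,j}b_L,g\ra\Big|+\Big|\sum_L\big\la(a-\la a\ra_L)\cdot(K_j*b_L),g\big\ra\Big|\lesssim2^{N-\delta n}\Lambda .$$
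\end{lemma}

\begin{proof}
Let $y_L$ be the center of $L$, and let $Q_L=y_L+2^j[-4,4]^d$. By the John--Nirenberg inequality,
\begin{equation}\label{JN}
\big\la|a-\la a\ra_L|^{2d}\big\ra_{Q_L}^{1/(2d)}\lesssim n .
\end{equation}
By Morrey's inequality, the function $\rho_L(w)=2^{-j}(A_L(y_L+2^jw)-A_L(y_L))$ satisfies $|\rho_L(w)-\rho_L(w')|\lesssim n|w-w'|^{1/2}$ on $[-4,4]^d$. Also $\rho_L(0)=0$. Multiply $\rho_L$ by a smooth cutoff that equals $1$ on $[-2,2]^d$ and is supported in $[-3,3]^d$. Extend the product with period $8$ in each variable, and take its Fej\'er mean of order $D$. For $y\in L$ and $|z|\le2^{j+1}$ we obtain
\begin{align*}
2^{-j}\big(A_L(y+z)-A_L(y)\big)&=\rho_L(2^{-j}z)+O(n2^{-n/2})\\
&=\sum_{m\in\Z^d,\ |m|_\infty\le D}c_{L,m}e^{i\pi2^{-j}m\cdot z/4}+O(n2^{-n/2}+nD^{-1/2}),
\end{align*}
with $|c_{L,m}|\lesssim n$. The error is estimated in $L^1$, using $\|2^jW_j\|_1\lesssim1$. For each $m$ we apply \eqref{seeger} with $H_j(z)=2^jW_j(z)e^{i\pi2^{-j}m\cdot z/4}$, $B\lesssim2^ND^{l_0}$ and $h_L=c_{L,m}b_L/(Cn)$. Thus the first sum in the lemma is
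$$\lesssim n\big(D^{d+l_0}2^{N-\varepsilon n}+2^{-n/2}+D^{-1/2}\big)\Lambda .$$
Taking $D=\lceil2^{\varepsilon n/(2d+2l_0)}\rceil$ gives the required bound.

For the second sum, fix a component $\beta$ of $a$ and the corresponding component $H_j$ of $K_j$. Choose $\sigma\in C_c^\infty(\R)$ with $\sigma(u)=u$ for $|u|\le1$. For $R>0$ and real $u$,
$$u=R\sigma(u/R)+O(u^2/R)=\frac R{2\pi}\int_\R\widehat\sigma(\tau)e^{i\tau u/R}d\tau+O(u^2/R).$$
We use this with $u=\beta(x)-\la\beta\ra_L$. Since $|H_j*b_L|\lesssim2^{N-jd}|L|\chi_{Q_L}$, \eqref{JN} shows that the error contributes $O(R^{-1}n^22^N\Lambda)$. The main term is
$$\frac R{2\pi}\int_\R\widehat\sigma(\tau)\sum_L\big\la H_j*(e^{-i\tau\la\beta\ra_L/R}b_L),\,e^{i\tau\beta/R}g\big\ra\,d\tau .$$
Since $e^{i\tau\beta/R}g\in\mathcal G$, this is $O(R2^{N-\varepsilon n}\Lambda)$ by \eqref{seeger}. Take $R=2^{\varepsilon n/2}$.
\end{proof}

Set $N_1=\lceil N/\delta\rceil+4$. Then $N\le N_1\lesssim N$ and $\sum_{n>N_1}2^{N-\delta n}\lesssim1$.

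\subsection{Proof of \eqref{weakTt} in Theorem \ref{thmweak}}

By \eqref{splitTt} and Lemma \ref{lemfar}, the terms of \eqref{goal} with $n>N_1$ contribute $O(\Lambda)$. By the next lemma, each of the other values of $n$ contributes $O(N^{1/2}\Lambda)$. This proves \eqref{goal} for $\wt T^J$, and hence \eqref{weakTt}.

\begin{lemma}\label{lemL1}
If $\Omega$ is an $N$-atom, then $\|\wt T_jh\|_1\lesssim N^{1/2}\|h\|_1$ for every $j$.
\end{lemma}

\begin{proof}
By \eqref{taylor} with $w=x$, it suffices to bound $\int|(a-a_j)(y+z)\cdot K_j(z)|\,dz$ uniformly in $y$. By Fatou's lemma we may replace $a$ by $a_k$ with $k<j$, provided that the bound is independent of $k$. Let $I=[2^{j-1},2^{j+1}]$ and $S=\sum_{l<j}\mu_l^2$. Polar coordinates, the Cauchy--Schwarz inequality and Lemma \ref{lemline}(i) give
\begin{align*}
\Big(\int|(a_k-a_j)(y+z)\cdot K_j(z)|\,dz\Big)^2&\lesssim\int_{\Sd}|\Omega(\theta)|\,2^{-j}\int_I|\theta\cdot(a_k-a_j)(y+t\theta)|^2dt\,d\theta\\
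&\lesssim2^{-jd}\int_{|z|\le2^{j+2}}|\Omega(z)|S(y+z)\,dz .
\end{align*}
By H\"older's inequality and Lemma \ref{lemmu}(ii), the last expression is $\lesssim p\|\Omega\|_{p'}$ for $p\ge2$. Choose $p=2N$, so that $\|\Omega\|_{p'}\le2^{N/p}\le2$.
\end{proof}

\subsection{Proof of \eqref{weakT} in Theorem \ref{thmweak}}\label{subT}

For $T_j$ the gradient is evaluated at the input point, so it is not averaged along rays as in Lemma \ref{lemL1}. We use the following one-dimensional inequality instead.

\begin{lemma}\label{lem1D}
Let $v,G,h$ be functions on $\R$ with $\|v\|_{\BMO(\R)}\le B$, $B\ge1$ and $|G|\le1$. Then
$$\int_\R|h(t)|\sup_{I\ni t}\big(1+|v(t)-\la v\ra_I|\big)\la|G|\ra_I\,dt\lesssim B\int_\R\big(\Phi(|h|)+|G|^2\big),$$
where the supremum is over open intervals.
\end{lemma}

\begin{proof}
We may assume that $B=1$ and $G\in L^2$. The summand $1$ contributes at most $\int|h|\le\int\Phi(|h|)$. For $m\ge1$, the open set $O_m=\{MG>2^{-m}\}$ has $|O_m|\lesssim4^m\|G\|_2^2$. On each component $I'$ of $O_m$ define
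$$w_m(t)=\sup_{t\in I\subset I'}\big\la|v-\la v\ra_{I'}|\big\ra_I .$$
On $I'$, Jensen's inequality gives $e^{cw_m}\le M(e^{c|v-\la v\ra_{I'}|}\chi_{I'})$. For a small absolute constant $c>0$, the $L^2$ bound for $M$ and the John--Nirenberg inequality therefore give $\int_{O_m}e^{cw_m}\lesssim|O_m|$.

If $2^{-m}<\la|G|\ra_I\le2^{1-m}$, then $I$ lies in a component of $O_m$. So for almost every $t$,
$$\sup_{I\ni t}|v(t)-\la v\ra_I|\la|G|\ra_I\le\sum_{m\ge1}2^{2-m}w_m(t)\chi_{O_m}(t).$$
By \eqref{young}, applied to $4^m|h|$ and $cw_m$, we have $|h|w_m\lesssim m\Phi(|h|)+4^{-m}e^{cw_m}$. Hence $\int_{O_m}|h|w_m\lesssim m\int\Phi(|h|)+\|G\|_2^2$. Multiply by $2^{2-m}$ and sum over $m$.
\end{proof}

We now prove \eqref{goal} for $T^J$ in three steps.

\smallskip\noindent\textbf{Step 1. The terms with $n>N_1$.}
We use \eqref{splitT}. The first term there is covered by Lemma \ref{lemfar}. By \eqref{young} and the John--Nirenberg inequality, $\|(a-\la a\ra_L)b_L\|_1\lesssim|L|$. So we can write
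$$(a-\la a\ra_L)b_L=h_L+c_L\chi_L,$$
where $c_L$ is a constant vector with $|c_L|\lesssim1$, and $h_L$ is supported in $L$ with $\int h_L=0$ and $\|h_L\|_1\lesssim|L|$. By \eqref{seeger}, the functions $h_L$ contribute $\lesssim\sum_{n>N_1}2^{N-\varepsilon n}\Lambda\lesssim\Lambda$. Lemma \ref{lemCZ}, applied to $\check\Omega$, bounds the rest:
$$\Big|\sum_L\int_Lc_L\cdot\sum_{n>N_1}\check K_{s_L+n}*g\Big|\lesssim\Big(\sum_L|L|\Big)^{1/2}N\|g\|_2\le N\Lambda .$$
It now suffices to prove that, for each fixed $n$ with $4\le n\le N_1$,
\begin{equation}\label{near}
\Big|\sum_L\la T_jb_L,g\ra\Big|\lesssim N^{1/2}\Lambda .
\end{equation}

\smallskip\noindent\textbf{Step 2. Grouping the scales.}
For each $L$, let $\nu=\nu(L)$ be the integer with $\nu N_1\le s_L<(\nu+1)N_1$, and put $k=\nu N_1$. Then $k<j<k+2N_1$. Let $b_L'=b_L\chi_{\{|b_L|\le2^{N_1}\}}$. We claim that
\begin{equation}\label{claim}
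\big\|T_jb_L+K_j*\big((a_k-a_j)b_L'\big)\big\|_1\lesssim|L| .
\end{equation}
This follows from $\|K_j\|_1\lesssim1$ and three observations.

First, \eqref{taylor} with $w=y$ gives $\|T_jb_L+K_j*((a-a_j)b_L)\|_1\lesssim\|b_L\|_1$. Second, $L$ is a union of dyadic cubes of side $2^k$, and on each of them the mean of $e^{c|a-a_k|}$ is $O(1)$ for a small $c>0$. So $\|(a-a_k)b_L\|_1\lesssim|L|$ by \eqref{young}. Third, $|a_k-a_j|\lesssim N_1$, while $\|b_L-b_L'\|_1\lesssim N_1^{-1}\int\Phi(|b_L|)\lesssim N_1^{-1}|L|$.

By \eqref{claim}, it remains to estimate
\begin{equation}\label{Y}
\sum_L\int b_L'\,(a_k-a_j)\cdot(\check K_j*g).
\end{equation}
In the term corresponding to $L$, write
$$g=P_{(\nu+3)N_1}g+(g-P_{(\nu-4)N_1}g)+g_\nu,\qquad g_\nu=(P_{(\nu-4)N_1}-P_{(\nu+3)N_1})g .$$
Since $\int K_j=0$, we have $\|\check K_j*P_{(\nu+3)N_1}g\|_\infty\lesssim2^{j-(\nu+3)N_1}\le2^{-N_1}$. So the first piece contributes $O(N_12^{-N_1}\Lambda)$ to \eqref{Y}.

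The second piece has Fourier support in $2^j|\xi|\ge2^{4N_1}$. Since $n$ is fixed, $j$ determines $\nu$. By \eqref{fourier} and Plancherel's theorem,
$$\sum_j\|\check K_j*(g-P_{(\nu-4)N_1}g)\|_2^2\lesssim2^{2N-4N_1}\|g\|_2^2\le2^{-2N_1}\Lambda .$$
The cubes $L$ are disjoint and $\sum_L\|b_L'\|_2^2\lesssim2^{N_1}\Lambda$. By the Cauchy--Schwarz inequality, the second piece contributes $O(N_12^{-N_1/2}\Lambda)$.

\smallskip\noindent\textbf{Step 3. The main term.}
We have $\|g_\nu\|_\infty\lesssim1$. The multipliers defining the $g_\nu$ have boundedly overlapping supports, so $\sum_\nu\|g_\nu\|_2^2\lesssim\Lambda$. In polar coordinates, the contribution of the functions $g_\nu$ to \eqref{Y} is at most $\int_{\Sd}|\Omega(\theta)|\sum_\nu Y_\nu(\theta)\,d\theta$, where
$$Y_\nu(\theta)=\sum_{L:\,\nu(L)=\nu}\int_{\R^d}|b_L(y)|\,|\theta\cdot(a_k-a_j)(y)|\int_0^\infty\phi_j(r)|g_\nu(y+r\theta)|\frac{dr}r\,dy .$$
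Fix $\theta$ and $\nu$, and put $B_\nu=\sum_{\nu(L)=\nu}|b_L|$. On a line $\{y_0+t\theta:t\in\R\}$ consider
$$v(t)=\theta\cdot(a_{\nu N_1}-a_{(\nu+2)N_1})(y_0+t\theta),\qquad G(t)=g_\nu(y_0+t\theta).$$
Suppose that $y=y_0+t\theta\in L$, and let $I=(t-2^{j+1},t+2^{j+1})$. By Lemma \ref{lemline}(iii),
$$|\theta\cdot(a_k-a_j)(y)|\int_0^\infty\phi_j(r)|g_\nu(y+r\theta)|\frac{dr}r\lesssim\big(1+|v(t)-\la v\ra_I|\big)\la|G|\ra_I .$$
By Lemma \ref{lemline}(ii), $\|v\|_{\BMO(\R)}\lesssim N_1^{1/2}$. Apply Lemma \ref{lem1D} on each line, with $G$ divided by a constant, and integrate over $y_0\in\theta^\perp$. This gives
$$Y_\nu(\theta)\lesssim N_1^{1/2}\int_{\R^d}\big(\Phi(B_\nu)+|g_\nu|^2\big).$$
The sum over $\nu$ is $\lesssim N^{1/2}\Lambda$, uniformly in $\theta$. Since $\|\Omega\|_1\le1$, this proves \eqref{near}. The proof of Theorem \ref{thmweak} is complete.\qed

\subsection{Proof of Corollary \ref{corLp}}

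Let $C_{\Omega,A}=1$ and $1<p\le3/2$. At level $\lambda$, split $f$ into the parts where $|f|>\lambda$ and $|f|\le\lambda$. The estimates proved above for $T^J$ give
$$\|T^Jf\|_p^p\lesssim\int_0^\infty\lambda^{p-1}\Big(\int_{|f|>\lambda}\Phi\Big(\frac{|f|}\lambda\Big)+\frac1{\lambda^2}\int_{|f|\le\lambda}|f|^2\Big)d\lambda\lesssim\frac{\|f\|_p^p}{(p-1)^2}.$$
In the same way, $\|\wt T^Jf\|_p^p\lesssim(p-1)^{-1}\|f\|_p^p$. The Riesz--Thorin theorem covers $3/2\le p\le2$. For $p>2$, use duality and the bound for $\wt T^J$ on $L^{p'}$ with kernel $\check\Omega$. Finally let $J\uparrow\Z$.\qed

\section{Proof of Theorem \ref{thmsharp}}\label{sec4}

Write $x=(x_1,x')\in\R\times\R^{d-1}$. Choose a real $\zeta\in C_c^\infty(\R^{d-1})$ with $\zeta(x')=1$ for $|x'|\le1$ and $\zeta(x')=0$ for $|x'|\ge5/4$. Define
$$A(x)=\sum_{k\ge1}2^{-k}\sin(2^kx_1)\,\zeta(2^kx').$$
The gradient of the $k$th term is $O(1)$, has Lipschitz constant $O(2^k)$, and vanishes for $|x'|\ge2^{1-k}$. On a cube of side $r$, the terms with $2^kr\le1$ therefore contribute $O(1)$ to the oscillation of $\nabla A$. The gradients of the others have total mean absolute value $\lesssim\sum_{2^kr>1}(2^kr)^{1-d}\lesssim1$. Hence $\nabla A\in\BMO(\R^d)$. We omit $A$ from the notation for the operators.

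Fix a unit vector $\mathbf e\in\R^{d-1}$. For an integer $N\ge2$, let $\varrho=2^{-N}$ and
$$R_N=\big\{x:|x_1|<10,\ |x'-\tfrac32\varrho \mathbf e|<\varrho/4\big\}.$$
On this tube $\frac54\varrho<|x'|<\frac74\varrho$, and so
$$A(x)=\beta(x_1),\qquad\beta(t)=\sum_{1\le k<N}2^{-k}\sin(2^kt).$$
We have $|\beta'|\le N$ and $|\beta''|\le2^N$. Thus, for $x,y\in R_N$, both Taylor remainders of $A$ are $\lesssim\min\{2^N|x-y|^2,N|x-y|\}$.

Let $|h|\le\chi_{R_N}$ and $\omega\in L^1(\Sd)$. For $x\in R_N$, the integrals defining $T_\omega h(x)$ and $\wt T_\omega h(x)$ converge absolutely, with no moment condition, and
\begin{equation}\label{crude}
|T_\omega h(x)|+|\wt T_\omega h(x)|\lesssim\min\{2^N\|\omega\|_1,\ N\|\omega\|_\infty\}.
\end{equation}
The first bound follows from the quadratic estimate for the remainders. For the second, use the quadratic estimate when $|x-y|\le\varrho$ and the linear one otherwise, noting that $\int_{|z|>\varrho,\,|z'|\le\varrho/2}|z|^{-d}dz\lesssim1$.

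Let $\Gamma_N=\{\theta\in\Sd:|\theta'|\le2^{-N}/10\}$, whose measure is comparable to $2^{-N(d-1)}$. Put
$$\omega_N(\theta)=|\Gamma_N|^{-1}\operatorname{sgn}(\theta_1)\chi_{\Gamma_N}(\theta),\qquad\Omega_N(\theta)=\omega_N(\theta)-\gamma_N\theta_1,$$
where $\gamma_N=\int\omega_N\theta_1\big/\int\theta_1^2=O(1)$. Then $\Omega_N$ is odd and satisfies \eqref{mom}. Moreover, $\|\Omega_N\|_1\lesssim1$, $\|\Omega_N\|_{L\log L}\lesssim N$ and $\|\Omega_N\|_{L(\log L)^{3/2}}\lesssim N^{3/2}$.

\begin{lemma}\label{lemlower}
There is $c_0>0$ such that, for all large $N$, there are $f_N,g_N\in C_c^\infty(R_N)$ with $|f_N|,|g_N|\le1$ and
$$|\la\wt T_{\Omega_N}f_N,g_N\ra|\ge c_0N^{3/2}|R_N| .$$
\end{lemma}

\begin{proof}
Choose $0\le f_N\le1$ with $f_N=1$ on $\{|x_1|\le9,\ |x'-\frac32\varrho \mathbf e|\le\varrho/5\}$. Let
$$R_N'=\{0\le x_1\le2\pi,\ |x'-\tfrac32\varrho \mathbf e|\le\varrho/10\}.$$
If $x\in R_N'$, $\theta\in\Gamma_N$ and $0<t\le1$, then $f_N(x-t\theta)=1$. The range $t>1$ contributes $O(N)$ to $\wt T_{\omega_N}f_N(x)$, and \eqref{crude} shows that $\gamma_N\theta_1$ contributes $O(N)$ to $\wt T_{\Omega_N}f_N(x)$. Hence, for $x\in R_N'$,
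$$\wt T_{\Omega_N}f_N(x)=\int_{\Sd}\omega_N(\theta)\int_0^1\frac{\beta(x_1)-\beta(x_1-t\theta_1)-t\theta_1\beta'(x_1)}{t^2}\,dt\,d\theta+O(N).$$

Consider the $k$th term of $\beta$ in the inner integral. The range $t\le2^{-k}$ gives $O(1)$ by Taylor's formula. On $2^{-k}<t\le1$, the first two terms of the numerator give $O(1)$, and the third gives $-\theta_1k(\log2)\cos(2^kx_1)$. Therefore
$$\wt T_{\Omega_N}f_N(x)=-(\log2)\Big(\int_{\Sd}\omega_N\theta_1\Big)\sum_{1\le k<N}k\cos(2^kx_1)+O(N),$$
and $\int\omega_N\theta_1\ge1/2$. The $L^1$ and $L^2$ norms of a lacunary trigonometric sum on $[0,2\pi]$ are comparable \cite[Chapter V, Section 8]{zyg}, and the $L^2$ norm of the sum above is comparable to $N^{3/2}$. So $\int_{R_N'}|\wt T_{\Omega_N}f_N|\gtrsim N^{3/2}|R_N|$ for large $N$. We obtain $g_N$ by duality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmsharp}]
Let $\kappa\ge2$ be a large constant, to be fixed below, and let $\gamma=\sup_N|\gamma_N|$. We choose numbers $t_i$ and integers $N_i$ inductively, starting from $N_0=0$. By \eqref{psi}, there are arbitrarily large $t_i$ with
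$$\Psi(t_i)\le(2\kappa)^{-i}t_i(\log t_i)^{3/2}.$$
Let $N_i$ be the largest integer $N$ with $2\kappa^iN^{-3/2}|\Gamma_N|^{-1}\le t_i$, and put $c_i=\kappa^iN_i^{-3/2}$. Then $2c_i\le t_i|\Gamma_{N_i}|\lesssim c_i$, and $N_i\to\infty$ as $t_i\to\infty$. We take $t_i$ so large that $N_i>N_{i-1}$, that Lemma \ref{lemlower} applies to $N_i$, and that
$$c_iN_i\le2^{-i-N_{i-1}},\qquad \frac{c_i}{|\Gamma_{N_i}|}\ge\gamma+\sum_{l<i}\frac{c_l}{|\Gamma_{N_l}|}.$$
In particular $c_i\le2^{-i}$, and so $\log t_i\lesssim N_i$.

Define $\Omega=\sum_{i\ge1}c_i\Omega_{N_i}$. This series converges in $L\log L(\Sd)$, and its sum is odd and satisfies \eqref{mom}. We have $|\Omega|\le\gamma$ outside $\Gamma_{N_1}$, and $|\Omega|\le t_i$ on $\Gamma_{N_i}\setminus\Gamma_{N_{i+1}}$. Hence
$$\int_{\Sd}\Psi(|\Omega|)\lesssim\Psi(\gamma)+\sum_i|\Gamma_{N_i}|\Psi(t_i)\lesssim\Psi(\gamma)+\sum_i(2\kappa)^{-i}c_iN_i^{3/2}<\infty .$$

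Let $\Omega^{(i)}=\sum_{l\le i}c_l\Omega_{N_l}$. By Theorem \ref{thmL2}, the operators $T_{\Omega^{(i)}}$ and $\wt T_{\Omega^{(i)}}$ have $L^2$ norm at most $C_2\kappa^i$, where $C_2$ does not depend on $\kappa$ or $i$. Fix $\kappa\ge\max\{2,2C_2/c_0\}$, and write $R=R_{N_i}$, $f=f_{N_i}$ and $g=g_{N_i}$. Since $\Omega^{(i)}$ is odd, Lemma \ref{lemlower} gives
$$|\la T_{\Omega^{(i)}}g,f\ra|=|\la\wt T_{\Omega^{(i)}}f,g\ra|\ge(c_0\kappa^i-C_2\kappa^{i-1})|R|\ge\tfrac12c_0\kappa^i|R| .$$
Let $F$ be either $T_{\Omega^{(i)}}g$ or $\wt T_{\Omega^{(i)}}f$. Then $\int_R|F|\ge\frac12c_0\kappa^i|R|$ and $\|F\|_2\le C_2\kappa^i|R|^{1/2}$. The Cauchy--Schwarz inequality gives
$$\big|\{x\in R:|F(x)|>\tfrac14c_0\kappa^i\}\big|\ge\Big(\frac{c_0}{4C_2}\Big)^2|R| .$$

By \eqref{crude}, replacing $\Omega^{(i)}$ by $\Omega$ changes $F$ on $R$ by $O(2^{N_i}\sum_{l>i}c_l)=O(1)$. Since $\kappa^i\to\infty$, the asserted lower bounds hold with $c=(c_0/4C_2)^2$, once $i$ is large enough in terms of $\lambda$.

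Finally, a weak $L\log L$ estimate or a weak $(p,p)$ estimate for either operator would give $c\le C\Phi(1/\lambda)$ or $c\le C\lambda^{-p}$ for every $\lambda>0$. Both are impossible.
\end{proof}

\end{document}
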